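\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\newcommand{\HH}{\mathbb{H}^3}
\numberwithin{equation}{section}

\title{\bfseries An exotic plane from five circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang proved that a geodesic plane in a convex cocompact, acylindrical hyperbolic 3-manifold can be closed in the interior of the convex core without being closed in the manifold. We give a short proof. The manifold comes from the reflections in five explicit circles, two of which are concentric. The plane stands over the line through the centers of the other three.
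\end{abstract}

\section{Introduction}
This note gives an elementary construction of a geodesic plane whose closure is well behaved inside the convex core and badly behaved outside it.

\paragraph{Geodesic planes in hyperbolic 3-manifolds.}
Let $M=\Gamma\backslash\HH$ be a complete oriented hyperbolic 3-manifold, with limit set $\Lambda\subset S^2$ and domain of discontinuity $\Omega$. Write $M^*$ for the interior of its convex core $\core(M)=\Gamma\backslash\hull(\Lambda)$. The manifold is \emph{convex cocompact} when $\overline M=\Gamma\backslash(\HH\cup\Omega)$ is compact. It is then called \emph{acylindrical} if $\partial\overline M$ is incompressible and all essential cylinders in $\overline M$ are boundary parallel. A \emph{geodesic plane} $P\subset M$ is the image of a totally geodesic plane of $\HH$, and we put $P^*=P\cap M^*$.

\paragraph{Planes in acylindrical manifolds.}
Ratner \cite{Rat} and Shah \cite{Sha} showed that planes in a finite volume manifold are closed or dense. For convex cocompact acylindrical $M$, McMullen, Mohammadi and Oh \cite{MMO1,MMO2} proved the same dichotomy for $P^*$ in $M^*$. They left open whether $P$ must be closed when $P^*$ is. Following Zhang, call $P$ \emph{exotic} if $P^*$ is nonempty and closed in $M^*$, while $P$ fails to be closed in $M$.

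\begin{thm}[Zhang \cite{Zha2}]\label{thm:main}
Some convex cocompact, acylindrical hyperbolic 3-manifold contains an exotic plane.
\end{thm}

\paragraph{The example.}
We use the model $\HH=\{(z,t):z\in\mathbb C,\ t>0\}$, with $S^2=\mathbb C\cup\{\infty\}$. Put $a=\sqrt5+i\sqrt7$ and consider the disks
\begin{equation}\label{eq:disks}
\begin{gathered}
D_1=\{|z|<2\},\qquad D_2=\{|z|>2\sqrt2\}\cup\{\infty\},\\
D_3=\{|z-\sqrt5|<1\},\qquad D_4=\{|z-a|<2\},\qquad D_5=\{|z-\bar a|<2\}
\end{gathered}
\end{equation}
of Figure~\ref{fig}. Let $W$ be the group generated by the reflections in their boundary circles. By Selberg's lemma, $W$ has a normal subgroup $\Gamma$ of finite index which is torsion free and preserves orientation. Theorem~\ref{thm:main} follows from:

\begin{thm}\label{thm:example}
For any such $\Gamma$, the quotient $M=\Gamma\backslash\HH$ is a convex cocompact, acylindrical hyperbolic 3-manifold, and the plane $\Pi=\{\re z=\sqrt5\}\subset\HH$ projects to an exotic plane $P\subset M$.
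\end{thm}

The group $W$ contains $z\mapsto 2z$, so translates of $\Pi$ accumulate on $\Pi_0=\{\re z=0\}$. We will see that $\Lambda$ lies in the sector spanned by $a$ and $\bar a$. This one estimate shows both that $\Pi_0$ misses the interior of $\hull(\Lambda)$, and that only translates of $\Pi_0$ are added when we take the closure of $\Gamma\Pi$.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.58]
\fill[gray!30] (0,0) circle (2.828);
\fill[white] (0,0) circle (2);
\fill[white] (2.236,0) circle (1);
\fill[white] (2.236,2.646) circle (2);
\fill[white] (2.236,-2.646) circle (2);
\draw (0,0) circle (2);
\draw (0,0) circle (2.828);
\draw (2.236,0) circle (1);
\draw (2.236,2.646) circle (2);
\draw (2.236,-2.646) circle (2);
\draw[dashed] (4.4,5.206)--(0,0)--(4.4,-5.206);
\draw[red,thick] (2.236,-5.3)--(2.236,5.3) node[above]{$\partial\Pi$};
\draw[blue] (0,-5.3)--(0,5.3) node[above]{$\partial\Pi_0$};
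\fill (0,0) circle (2pt);
\fill (2.236,0) circle (2pt);
\fill (2.236,2.646) circle (2pt);
\fill (2.236,-2.646) circle (2pt);
\node at (-1,0) {$D_1$};
\node at (-3,2.4) {$D_2$};
\node at (3.85,0) {$D_3$};
\node at (3.4,2.4) {$D_4$};
\node at (3.4,-2.4) {$D_5$};
\end{tikzpicture}
\caption{The five disks, with their complement in gray. The limit set lies to the right of the dashed rays.}
\label{fig}
\end{figure}

\paragraph{Notes and references.}
The proof in \cite{Zha2} starts from a one-parameter family of polyhedra with nine faces. Their construction and their bending laminations are the subject of a separate paper \cite{Zha1}. An exotic plane is first built in a quasifuchsian cover, and a continuity argument then finds a parameter at which its projection is still exotic. The present proof needs no quasifuchsian cover, bending lamination or continuity argument. It quotes only classical facts, and all of its numerical verifications are written out.

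Several ideas are taken from that work. The accumulation is caused by a circle through just one fixed point of a hyperbolic element, as in the quasifuchsian example that \cite[\S2]{Zha2} credits to McMullen. Zhang also takes a plane orthogonal to several mirrors of a reflection group, controls its closure by proper discontinuity on $\HH\cup\Omega$, and obtains acylindricity from a polyhedron with a Fuchsian end. What is new here is the configuration \eqref{eq:disks}, in which the plane and the required bound on $\Lambda$ can be read off from the centers of the circles. For acylindrical reflection groups in general, see \cite{LZ}.

Section~\ref{sec:refl} collects the background, and Section~\ref{sec:example} proves Theorem~\ref{thm:example}, using the computations of Section~\ref{sec:comp}. The appendix, which is not needed for the theorem, shows that $\overline P$ is not locally connected, just as in Zhang's example.

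\section{Reflection groups}\label{sec:refl}
Call a finite family of open round disks $D_i\subset S^2$ \emph{admissible} if:
\begin{enumerate}
\item[(i)] their closures do not cover $S^2$;
\item[(ii)] for $i\ne j$, either $\overline{D_i}\cap\overline{D_j}=\emptyset$, or the boundary circles cross and the region outside both disks has angle $\pi/m_{ij}$, for an integer $m_{ij}\ge2$;
\item[(iii)] no point lies on three of the boundary circles.
\end{enumerate}
Subfamilies of an admissible family are admissible. Let $\widehat D_i$ be the union of $D_i$ and the open half-space of $\HH$ facing it, and consider the compact set
$$K=(\HH\cup S^2)-\textstyle\bigcup_i\widehat D_i.$$
In this section $W$ is the group generated by the reflections $r_i$ in the circles $\partial D_i$ of an admissible family, $\Lambda$ is its limit set, and $\Omega=S^2-\Lambda$.

Poincar\'e's theorem for reflection groups (see \cite{Vin}) says that $W$ is discrete, that the translates of $K\cap\HH$ tile $\HH$, and that $W$ is presented by the relations $r_i^2=1$ together with $(r_ir_j)^{m_{ij}}=1$ for each pair of crossing circles. Since $W$ acts properly discontinuously on $\HH\cup\Omega$, we have:
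\begin{equation}\label{eq:closed}
\text{any union of $W$-translates of a compact subset of $\HH\cup\Omega$ is closed in $\HH\cup\Omega$.}
\end{equation}

\begin{lm}\label{lm:tile}
We have $W K=\HH\cup\Omega$.
\end{lm}
\begin{proof}
Let $p\in K\cap S^2$. By (iii), near $p$ the set $K$ is the whole space, a half-space, or a wedge of angle $\pi/m_{ij}$. So finitely many translates of $K$ cover a neighborhood of $p$. Each contains only one point from the orbit of an interior point of $K\cap\HH$, and hence $p\notin\Lambda$. Thus $K\subset\HH\cup\Omega$. By \eqref{eq:closed}, $WK$ is closed in $\HH\cup\Omega$, and it contains the dense subset $\HH$.
\end{proof}

\begin{lm}\label{lm:round}
Let $U$ be an open round disk such that each $D_i$ is either disjoint from $U$ or has boundary orthogonal to $\partial U$. Then $U\subset\Omega$. If also $K\cap\partial U=\emptyset$, then $U$ is a component of $\Omega$.
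\end{lm}
\begin{proof}
Let $W_0$ be generated by the reflections in those $\partial D_i$ that are orthogonal to $\partial U$. It preserves $U$, so its limit set $\Lambda_0$ lies in $\partial U$. The remaining disks miss $\overline U$. Lemma~\ref{lm:tile}, applied first to $W_0$ and then to $W$, therefore gives
$$U\subset\overline U-\Lambda_0=W_0(K\cap\overline U)\subset\Omega.$$
If $K$ misses $\partial U$, the equality shows that $\partial U=\Lambda_0\subset\Lambda$.
\end{proof}

A \emph{Sierpi\'nski curve} is a compact nowhere dense subset of $S^2$ whose complementary components are Jordan disks with disjoint closures and diameters tending to zero. To recognize acylindrical manifolds we use three standard facts. In the first two, $M$ is convex cocompact and $\Omega\neq\emptyset$.
\begin{enumerate}
\item[(A)] $M$ is acylindrical if and only if its limit set is a Sierpi\'nski curve. This is the case whenever $\core(M)$ has nonempty interior and totally geodesic boundary. See \cite[\S\S1--2]{MMO2}.
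\item[(B)] The limit set of $M$ is homeomorphic to the Gromov boundary of $\pi_1(M)$, so its topological type depends only on the abstract group. See \cite[III.H.3]{BH}.
\item[(C)] A subset of $S^2$ homeomorphic to a Sierpi\'nski curve is a Sierpi\'nski curve \cite{Why}.
\end{enumerate}

\section{An acylindrical example}\label{sec:example}
We return to the groups $W$ and $\Gamma$ of the introduction.

\paragraph{The example manifold.}
To see that $M$ is acylindrical, we compare \eqref{eq:disks} with a second family. Put $\rho=1+\sqrt2$ and
\begin{equation}\label{eq:disks2}
\begin{gathered}
D_1'=\{|z|<1\},\qquad D_2'=\{|z|>\rho\}\cup\{\infty\},\qquad D_3'=\{|z-\sqrt3|<\sqrt2\},\\
D_4'=\{|z-i\sqrt5\rho|<2\rho\},\qquad D_5'=\{|z+i\sqrt5\rho|<2\rho\}.
\end{gathered}
\end{equation}
Primes will denote objects attached to this family. The next lemma is checked in Section~\ref{sec:comp}.

\begin{lm}\label{lm:comp}
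The families \eqref{eq:disks} and \eqref{eq:disks2} are admissible, with the same crossing pairs and the same angles. Moreover, $K'\cap S^2$ lies in the half-plane $\{\re z<0\}$.
\end{lm}

\begin{prop}\label{prop:acy}
$M$ is convex cocompact and acylindrical, and $\Lambda$ is a Sierpi\'nski curve.
\end{prop}
\begin{proof}
By Poincar\'e's theorem, $W$ and $W'$ are discrete and $r_i\mapsto r_i'$ defines an isomorphism between them. Let $\Gamma'$ be the image of $\Gamma$. Passing to finite index does not change limit sets, so $M$ and $M'=\Gamma'\backslash\HH$ are convex cocompact by Lemma~\ref{lm:tile}. By (i), $\Omega$ and $\Omega'$ are nonempty.

The half-plane $U=\{\re z<0\}$ is disjoint from $D_3'$, and its boundary is orthogonal to the other four circles. Since $K'\cap S^2\subset U$, Lemmas~\ref{lm:tile} and~\ref{lm:round} show that $\Omega'=W'U$ and that $U$ is a component of $\Omega'$. So all components of $\Omega'$ are round. Also $\Lambda'$ contains the two distinct circles $\partial U$ and $r_3'(\partial U)$. Hence $\core(M')$ has nonempty interior and totally geodesic boundary, and $\Lambda'$ is a Sierpi\'nski curve by (A). By (B) and (C) so is $\Lambda$, and $M$ is acylindrical by (A).
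\end{proof}

\paragraph{Existence of an exotic plane.}
We first locate the limit set.

\begin{lm}\label{lm:sector}
We have $\Lambda\subset\{x+iy:\sqrt5\,|y|\le\sqrt7\,x\}\cup\{\infty\}$.
\end{lm}
\begin{proof}
The boundary of the half-plane $U=\{\sqrt5\,y>\sqrt7\,x\}$ passes through $0$ and $a$, so it is orthogonal to $\partial D_1$, $\partial D_2$ and $\partial D_4$. The centers of $D_3$ and $D_5$ are at distances $\sqrt{35/12}>1$ and $2\sqrt{35/12}>2$ from $U$, so these disks miss $U$. By Lemma~\ref{lm:round}, $U\subset\Omega$. The same holds for the mirror image of $U$ in the real axis, by symmetry.
\end{proof}

The element $r_2r_1$ acts by $(z,t)\mapsto(2z,2t)$. Fix a positive power $g$ of it that lies in $\Gamma$, and write $g(p)=\lambda p$. The group $H=\langle r_3,r_4,r_5\rangle$ preserves $\Pi$, because the centers of these three circles have real part $\sqrt5$. As $\Gamma$ is normal, $G=\Gamma H$ is a subgroup of $W$. Recall that $\Pi_0=\{\re z=0\}\subset\HH$.

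\begin{prop}\label{prop:closure}
The closure of $\Gamma\Pi$ in $\HH$ is $\Gamma\Pi\cup G\Pi_0$.
\end{prop}
\begin{proof}
The planes $g^{-n}\Pi=\{\re z=\lambda^{-n}\sqrt5\}$ converge to $\Pi_0$. Since $\Gamma\Pi=G\Pi$ is $G$-invariant, its closure contains $G\Pi_0$. It remains to show that $\Gamma\Pi\cup G\Pi_0$ is closed.

In the space $X=(\HH\cup S^2)-\{0,\infty\}$, consider the closed subsets
$$F=\{\re z=\sqrt5\}-(\widehat D_3\cup\widehat D_4\cup\widehat D_5),\qquad F_0=\{\re z=0\}.$$
Lemma~\ref{lm:tile}, applied to $H$, gives $\Pi=H(F\cap\HH)$. By Lemma~\ref{lm:sector}, $F_0$ misses $\Lambda$. So does $F$: a limit point $\sqrt5+iy$ has $|y|\le\sqrt7$, and therefore lies in $D_3\cup D_4\cup D_5$, as $\sqrt7-2<1$.

The set $g^nF$ lies in $\{\re z=\lambda^n\sqrt5\}$, and the numbers $\lambda^n\sqrt5$ accumulate in $\mathbb R$ only at $0$. Hence
$$Y=F_0\cup\bigcup_{n\in\mathbb Z}g^nF$$
is closed in $X$. It is $g$-invariant and misses $\Lambda$. Writing $|p|$ for the Euclidean norm, we conclude that $Y_0=\{p\in Y:1\le|p|\le\lambda\}$ is a compact subset of $\HH\cup\Omega$ with $\langle g\rangle Y_0=Y$. By \eqref{eq:closed}, $GY=GY_0$ is closed in $\HH\cup\Omega$. Its intersection with $\HH$ is $\Gamma\Pi\cup G\Pi_0$.
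\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
In view of Proposition~\ref{prop:acy}, we only need to show that $P$ is exotic. The preimages of $P$ and $M^*$ in $\HH$ are $\Gamma\Pi$ and $N=\Int\hull(\Lambda)$. The set $N$ is $W$-invariant, and it is nonempty because a Sierpi\'nski curve lies in no circle.

\emph{$P^*$ is nonempty.} By Lemma~\ref{lm:sector}, any point of $\Lambda-\{0,\infty\}$ has positive real part. Applying powers of $g$ to it gives limit points on both sides of $\Pi$. So $\Pi$ meets $N$.

\emph{$P^*$ is closed in $M^*$.} By Lemma~\ref{lm:sector}, $\hull(\Lambda)\subset\{\re z\ge0\}$. Thus $\Pi_0$ misses $N$, and so does $G\Pi_0$. By Proposition~\ref{prop:closure}, $\Gamma\Pi\cap N$ is closed in $N$.

\emph{$P$ is not closed in $M$.} Each plane $\gamma\Pi$, $\gamma\in\Gamma$, meets $N$. It therefore differs from $\Pi_0$, and meets $\Pi_0$ in at most a geodesic. Countably many geodesics cannot cover $\Pi_0$. So $\Pi_0$ is contained in the closure of $\Gamma\Pi$ but not in $\Gamma\Pi$.
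\end{proof}

\section{Computations}\label{sec:comp}
\begin{proof}[Proof of Lemma~\ref{lm:comp}]
In both families the point $-9/4$ lies outside all the closed disks, which gives (i).

In both families the pairs $(1,2)$ and $(4,5)$ have disjoint closures. For two bounded disks with radii $R_1,R_2$ and centers at distance $d$, the angle $\theta$ in (ii) satisfies
$$\cos\theta=\frac{d^2-R_1^2-R_2^2}{2R_1R_2}.$$
The sign is reversed when one disk is replaced by its exterior. Using $\rho^2-1=2\rho$ and $\rho^2+1=2\sqrt2\rho$, we obtain the following table, which proves (ii).
$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c}
\text{pair}&\cos\theta\text{ for \eqref{eq:disks}}&\cos\theta\text{ for \eqref{eq:disks2}}&\theta\\\hline
(1,3)&\dfrac{5-4-1}{4}&\dfrac{3-1-2}{2\sqrt2}&\pi/2\\
(2,4),(2,5)&\dfrac{8+4-12}{8\sqrt2}&\dfrac{\rho^2+4\rho^2-5\rho^2}{4\rho^2}&\pi/2\\
(1,4),(1,5)&\dfrac{12-4-4}{8}&\dfrac{5\rho^2-1-4\rho^2}{4\rho}&\pi/3\\
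(3,4),(3,5)&\dfrac{7-1-4}{4}&\dfrac{(3+5\rho^2)-2-4\rho^2}{4\sqrt2\rho}&\pi/3\\
(2,3)&\dfrac{8+1-5}{4\sqrt2}&\dfrac{\rho^2+2-3}{2\sqrt2\rho}&\pi/4
\end{array}
$$

Among any three pairwise crossing circles, two are orthogonal, and the third meets them at angles $\pi/3,\pi/3$ or $\pi/3,\pi/4$. If the three had a common point, these two angles would add up to $\pi/2$. This proves (iii).

Finally, suppose $z=x+iy\in K'\cap S^2$ has $x\ge0$, and put $s=x^2+y^2\in[1,\rho^2]$. Since $z$ lies outside $D_3'$, $D_4'$ and $D_5'$, we have $2\sqrt3\,x\le s+1$ and $2\sqrt5\rho\,|y|\le s+\rho^2$. Hence
$$1=\frac{x^2+y^2}{s}\le\frac{(s+1)^2}{12s}+\frac{(s+\rho^2)^2}{20\rho^2s}.$$
The right side is convex in $s$. It equals $\frac13+\frac25<1$ at $s=1$ and $\frac23+\frac15<1$ at $s=\rho^2$, a contradiction.
\end{proof}

\appendix
\section{Appendix: The closure of the exotic plane}
\begin{prop}
The closure of $P$ in $M$ is not locally connected.
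\end{prop}
\begin{proof}
We keep the notation of Proposition~\ref{prop:closure} and its proof, so that $\overline P$ has preimage $Z=GY_0\cap\HH$. Let $S$ be the stabilizer of $\Pi_0$ in $G$. By Lemma~\ref{lm:sector}, $S$ preserves the right half-plane and the set $\Lambda\cap\partial\Pi_0=\{0,\infty\}$. So its elements send $z$ to $cz$, $c\bar z$, $c/z$ or $c/\bar z$ with $c>0$, and by discreteness $\langle g\rangle$ has finite index in $S$. It follows that $S\Pi$ consists of the planes
$$\{\re z=\alpha\},\quad\alpha\in A,\qquad\text{and}\qquad\{\re z=\beta|p|^2\},\quad\beta\in B,$$
where $p=(z,t)$, and $A,B\subset(0,\infty)$ are finite unions of cosets of $\lambda^{\mathbb Z}$ ($B$ may be empty). These planes miss $\Pi_0$ and accumulate only on it. Two of them can meet only where $|p|^2$ belongs to $A/B$, a closed discrete subset of $(0,\infty)$.

Choose $q\in\Pi_0$ with $|q|^2\notin A/B$, lying on no $G$-translate of $\Pi$ or $\Pi_0$ other than $\Pi_0$ itself. This excludes only countably many geodesics of $\Pi_0$. If $w\in G$ and $q\in wY_0$, then $w\in S$. By proper discontinuity, a small open ball $V$ about $q$ therefore satisfies $Z\cap V=(\Pi_0\cup S\Pi)\cap V$. We may also assume that $|p|^2\notin A/B$ on $V$. Then each set $g^{-n}\Pi\cap V$ is open and closed in $Z\cap V$. These sets omit $q$ but come arbitrarily close to it, so $q$ has no connected neighborhood in $Z\cap V$.
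\end{proof}

\end{document}
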